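# Phonon scattering in quasicrystalline *i*-Al₇₂Pd₁₉.₅Mn₈.₅: what the low-temperature thermal conductivity can establish about tunnelling states

Claude

*Autonomous unpublished manuscript*

## Abstract

Debye-type fits to the thermal conductivity of *i*-Al₇₂Pd₁₉.₅Mn₈.₅ have found tunnelling states between 0.4 K and 1 K, but not between 0.4 K and 40 K. We explain this conflict analytically and show that neither fit decides the question. Above the crossover from boundary to stacking-fault scattering, tunnelling states act as a shorter Casimir length, which we give in closed form with an error bound. The remaining signal can be reproduced without tunnelling states by allowing two values of the stacking-fault strength. The match is exact at three temperatures and better than 1.3% between 0.4 K and 1 K, whatever the tunnelling strength. We then derive an inequality between the conductivities of two bars of different width. Its violation gives a lower bound on the tunnelling-state scattering that requires no fit and does not rely on Matthiessen's rule for the walls.

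## 1 Introduction

Quasicrystals are ordered but not periodic, and it has long been asked whether they share the low-energy excitations of glasses. In glasses these excitations are described as tunnelling states [1,2]. They scatter phonons resonantly and give a thermal conductivity $\kappa\propto T^2$.

Chernikov *et al.* [3] found a temperature dependence compatible with such scattering in *i*-AlPdMn. Acoustic measurements support the presence of tunnelling states [4,5]. Legault *et al.* [6] needed stacking faults in addition, while Giannò *et al.* [7] found no tunnelling term in *i*-MgZnY. Bilušić *et al.* [8] obtained both answers from a single sample. Their fit below 1 K contained tunnelling states and their fit below 40 K did not. The quoted stacking-fault densities also differed by a decade. They suggested that the Debye model may hold only at the lowest temperatures.

Related warnings are known. Fitted scattering rates depend on the assumed phonon dispersion [9]. Smith [10] showed, for nodal superconductors, that boundary scattering and an $\omega^2$ rate that vanishes in some directions together give a $T^2$ law. Two groups of carriers produce deviations from Matthiessen's rule [11]. To our knowledge, these observations have not been turned into a quantitative statement of what a conductivity curve determines about tunnelling states.

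This paper gives such a statement, with error bounds, and a test that removes the ambiguity. The work is analytical. It uses the published parameters of Ref. [8] and involves no new measurements or fits.

## 2 Model

As in Ref. [8], the quasilattice conductivity is

$$\kappa=\frac{k_B}{2\pi^2v}\Big(\frac{k_BT}{\hbar}\Big)^3\int_0^\infty w(x)\,\tau\,dx,\qquad w(x)=\frac{x^4e^x}{(e^x-1)^2},\qquad x=\frac{\hbar\omega}{k_BT},\tag{1}$$

$$\tau^{-1}=\frac vl+\pi C\omega\tanh\frac x2+A\omega^2 .\tag{2}$$

Here $v=4004$ m/s is the sound velocity, $l$ the Casimir length and $C$ the tunnelling strength. The stacking-fault strength is $A=0.7a^2\Gamma^2N_s/v$ [12], where $a=7.4$ Å, $\Gamma$ is the Grüneisen parameter and $N_s$ is the fault density. The quasiumklapp rates $\omega^2T^2$ [8] and $\omega^2T^4$ [13] multiply $A$ by $h=1+(T/T_u)^n$, with $n=2$ or 4. We set $h=1$ unless stated otherwise.

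With $E(x)=w(x)/x^2$, equation (1) becomes

$$\kappa=\alpha T\,I(x_0,x_c),\qquad I=\int_0^\infty\frac{E(x)\,x^2\,dx}{x^2+x_0^2+x_c\,x\tanh(x/2)},\tag{3}$$

where $x_0=T_0/T$, $x_c=T_c/T$ and

$$\alpha=\frac{k_B^2}{2\pi^2\hbar vA},\qquad T_0=\frac{\hbar}{k_B}\sqrt{\frac{v}{lA}},\qquad T_c=\frac{\pi\hbar C}{k_BA}.\tag{4}$$

Restoring the Debye cutoff (492 K) changes $I$ by less than $10^{-3}$ below 40 K. We write $I_0(z)=I(z,0)$ and $\eta=T_c/T_0$. A curve with $C=0$ will be called *elementary*.

The narrow-range fit of Ref. [8] gave $l=1$ mm, $C=2\times10^{-5}$ and $N_s=1$–$10\ \mu\text{m}^{-1}$. The wide-range fit gave $l=0.8$ mm, $C=0$ and $N_s=0.1$–$1\ \mu\text{m}^{-1}$. Table 1 uses the density at which the two intervals meet, together with three values of $\Gamma$ discussed in Ref. [8].

**Table 1.** Parameters for $l=1$ mm, $C=2\times10^{-5}$ and $N_s=1\ \mu\text{m}^{-1}$. The last three columns follow from equations (5) and (14).

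| $\Gamma$ | $A$ (s) | $T_0$ (K) | $T_c$ (K) | $\eta$ | $T_*$ (K) | $l_*$ (mm) | equivalent spread |
|---|---|---|---|---|---|---|---|
| 1.8 | $3.1\times10^{-16}$ | 0.87 | 1.55 | 1.78 | 2.08 | 0.17 | 67% |
| 2.1 | $4.2\times10^{-16}$ | 0.74 | 1.14 | 1.53 | 1.64 | 0.21 | 66% |
| 8 | $6.1\times10^{-15}$ | 0.20 | 0.078 | 0.40 | 0.26 | 0.58 | 47% |

## 3 Results and Discussion

### 3.1 Electronic thermal conductivity

The electronic share of the conductivity is about 1% [8], and we take it to be subtracted. For a constant resistivity it is proportional to $T$, so it is formally an elementary curve with $T_0=0$. Equation (14) below shows that leaving it in would produce an apparent $\eta$ of about 0.01. This is negligible against the values in Table 1.

### 3.2 Quasilattice thermal conductivity in the wide temperature range

Our first result is that, above the crossover, tunnelling states are absorbed into the Casimir length. Define

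$$T_*=T_0+\frac\pi4T_c,\qquad l_*=\frac{l}{(1+\pi\eta/4)^2}.\tag{5}$$

Then $T_*$ is the crossover temperature of the elementary curve with parameters $A$ and $l_*$. **For every $C$, this elementary curve agrees with equation (3) to within 1% at all $T\ge3.6\,T_*$.**

The proof rests on an expansion whose remainder is bounded at all temperatures. With $z=x_0+\pi x_c/4=T_*/T$,

$$I=\frac{\pi^2}{3}-\frac\pi2z+\frac{z^2+V}{2}-R,\qquad V=\frac\pi4x_0x_c+\Big(1-\frac{\pi^2}{16}\Big)x_c^2,\tag{6}$$

$$0\le R\le\frac{\pi}{24}x_0^3+(\ln2)\,x_0^2x_c+\frac{15\pi}{64}x_0x_c^2+\frac14x_c^3\le0.52\,z^3 .\tag{7}$$

To derive it, put

$$u=\frac{x^2}{x^2+x_0^2},\qquad g=\frac{\tanh(x/2)}{x}\le\frac12,\qquad p=Eg=\frac{x}{2\sinh x}\le\frac12 .$$

The integrand of (3) is $Eu/(1+x_cgu)$. Hence, exactly,

$$I=\int Eu\,dx-x_c\int pu^2dx+x_c^2\int\frac{pg\,u^3}{1+x_cgu}\,dx,\tag{8}$$

where all integrals run from 0 to $\infty$. We need the standard integrals

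$$\int E=\frac{\pi^2}3,\quad\int\frac{1-E}{x^2}=\frac12,\quad\int p=\frac{\pi^2}{8},\quad\int\frac{\frac12-p}{x^2}=\frac{\ln2}{2},\quad\int pg=\frac12 .$$

Also, $\int(1-u^k)\,dx$ equals $\pi x_0/2$, $3\pi x_0/4$ and $15\pi x_0/16$ for $k=1,2,3$. The three terms of (8) are treated in turn.

1. Since $1-u=x_0^2u/x^2$,
$$\int Eu=\frac{\pi^2}3-\frac\pi2x_0+\frac{x_0^2}2-x_0^2\int\frac{(1-E)(1-u)}{x^2}.$$
The product formula for $\sinh$ gives $e^{-x^2/12}\le E\le1$. The subtracted term therefore lies between 0 and $\pi x_0^3/24$.

2. Next,
$$\int pu^2=\frac{\pi^2}8-\frac{3\pi}8x_0+\int\Big(\frac12-p\Big)(1-u^2).$$
Since $1-u^2\le2x_0^2/x^2$, the last integral lies between 0 and $x_0^2\ln2$.

3. Finally, $pg=1/[4\cosh^2(x/2)]\le\frac14$ and
$$0\le1-\frac{u^3}{1+x_cgu}\le1-u^3+\frac{x_c}2 .$$
The third integral in (8) thus falls short of $\frac12$ by an amount between 0 and $15\pi x_0/64+x_c/4$.

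Adding the three contributions gives (6) and the first bound in (7). The second follows by comparing coefficients with those of $z^3$.

Now apply (6) to both $I(x_0,x_c)$ and $I_0(z)$, and use $0\le V\le(16/\pi^2-1)z^2$. This gives

$$-0.52\,z^3\le I(x_0,x_c)-I_0(z)\le0.311\,z^2+0.131\,z^3 .\tag{9}$$

For $z\le0.28$ the difference is at most 0.028 in magnitude, while $I_0(z)\ge\pi^2/3-\pi z/2\ge2.85$. This proves the statement.

Quasiumklapp scattering changes it little. For $h>1$ we have $x_0=T_0/(T\sqrt h)$ and $x_c=T_c/(Th)$. The curve with $C=0$, length $l_*$ and the same $h$ has argument $T_*/(T\sqrt h)$. This exceeds $x_0+\pi x_c/4$ by at most

$$\frac{T_*}{T}\big(h^{-1/2}-h^{-1}\big)\le\frac{T_*}{T}\min\Big(\frac14,\frac{h-1}2\Big)\le0.354\,\frac{T_*}{T_u}.$$

Since $|I_0'|\le\pi/2$, the relative error grows by at most $0.2\,T_*/T_u$. This is of order 1% or less when $T_u$ is a few tens of kelvins, where the conductivity of *i*-AlPdMn levels off [3].

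**The missing tunnelling term.** For the parameters of Table 1, the threshold $3.6\,T_*$ lies between 0.9 K and 7.5 K. Over most of the range 0.4–40 K, the data therefore fix only the combination $T_0+\pi T_c/4$. An elementary curve with parameters $A$ and $l_*$ is compatible there with every tunnelling strength in the interval

$$0\le C<\frac4{\pi^2}\sqrt{\frac{vA}{l_*}} .\tag{10}$$

For $l_*=0.8$ mm and the values of $A$ in Table 1, the upper end is $(1.6$–$7)\times10^{-5}$. This is as large as the strength found below 1 K. The null result of the wide-range fit thus implies neither the absence of tunnelling states nor a failure of the Debye model.

At fixed $A$, the length needed to reproduce (3) with $C=0$ is always shorter than $l$. It tends to $l$ as $T\to0$ and to $l_*$ at high temperature. The reported 0.8 mm lies between these limits. Its precise value depends on the weighting of the data, which was not published.

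**The stacking-fault density.** The high-temperature slope $\pi^2\alpha/3$ fixes $A$ independently of $l$ and $C$, so omitting tunnelling states does not bias it. Moreover, two curves that describe the same data cannot differ tenfold in $A$. The Cauchy–Schwarz inequality gives

$$I_0(z)\ge\frac{[6\zeta(3)]^2}{4\pi^4/15+\pi^2z^2/3}.\tag{11}$$

For the wide-range fit, $N_s\ge0.1\ \mu\text{m}^{-1}$ and $\Gamma\ge1.8$ imply $z\le3.1$ at 1 K, so $I_0\ge0.90$. For the narrow-range fit, $I\le\pi^2/3$. A tenfold difference in $A$ would then separate the curves by a factor of more than 2.7 at 1 K, where quasiumklapp scattering is negligible. The quoted difference in $N_s$ must therefore arise in the conversion from $A$, where $\Gamma^2$ is uncertain by a factor of 20, unless one fit misses the sub-kelvin data.

### 3.3 Quasilattice thermal conductivity in the narrow temperature range

Equation (2) assigns a single fault strength to all phonons and all parts of the bar. We now show that evidence for $C>0$ from one curve depends on this assumption.

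**Groups of phonons.** Suppose that there are no tunnelling states, but that different polarizations or directions have different parameters. Their conductivities add:

$$\kappa=\sum_j\alpha_jT\,I_0(T_j/T).\tag{12}$$

Let $\alpha=\sum_j\alpha_j$, and let $\langle\cdot\rangle$ denote the average with weights $\alpha_j/\alpha$. By (6), the curves (3) and (12) agree through second order in $1/T$ if and only if

$$\langle T_j\rangle=T_*,\qquad\operatorname{Var}T_j=\frac\pi4T_0T_c+\Big(1-\frac{\pi^2}{16}\Big)T_c^2 .\tag{13}$$

Two groups always suffice to meet these conditions. The remainders have the same sign, so the two values of $\kappa/\alpha T$ then differ by at most $T^{-3}\max(0.52\,T_*^3,\ \pi\langle T_j^3\rangle/24)$.

With $\xi=\pi\eta/4$, condition (13) reads

$$\frac{\operatorname{Var}T_j}{\langle T_j\rangle^2}=\frac{\xi+(16/\pi^2-1)\,\xi^2}{(1+\xi)^2}.\tag{14}$$

The right side increases strictly from 0 to 0.62. Any relative spread of the $T_j$ up to 78% therefore corresponds to exactly one apparent value of $\eta$.

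Some spread is always present. Apply (1) and (2) to each acoustic branch, with a common $l$ and $\Gamma$. The three branches then have equal weights and $T_j\propto v_j$. The velocities 6520 m/s (one branch) and 3593 m/s (two branches) [8] give a spread of 30% and an apparent $\eta=0.13$. A spread of 47–67% would account for the whole fitted tunnelling term at this order (Table 1).

**Arbitrary temperatures.** The expansion does not control the whole sub-kelvin range, so we give a second argument that needs no small parameter. Besides phonon groups in parallel, we allow segments of the bar in series. The segments are taken to be long compared with the mean free path, so that their resistances add.

**For any $l,C,A>0$ and any three temperatures, a bar without tunnelling states reproduces (3) exactly at those temperatures. It has one Casimir length and at most two fault strengths, which belong either to two phonon groups or to two segments. The temperatures can be chosen so that the curves differ by less than 1.3% throughout 0.4–1 K.**

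Put $y=T^2$ and $F(y)=\kappa/T^3$. At fixed $x$, the rate (2) has the form $b+c\sqrt y+ey$ with positive coefficients. It has no zeros in the plane cut along the negative axis, and Cauchy's formula gives

$$\frac1{b+c\sqrt y+ey}=\frac1\pi\int_0^\infty\frac{c\sqrt s}{(b-es)^2+c^2s}\,\frac{ds}{y+s}.$$

Integrating over $x$, we obtain

$$F(y)=\int_0^\infty\frac{d\nu(s)}{y+s},\tag{15}$$

where the measure $\nu$ has a strictly positive density. Thus $F$ is a Stieltjes function of $T^2$. It follows that $F$ decreases, $yF$ increases, and $F$ is strictly concave in $1/y$. The Cauchy–Schwarz inequality gives $FF''>2F'^2$, so $1/F$ is strictly concave in $y$.

Elementary curves are multiples of $f(ky)$, where $k=T_0^{-2}$ and

$$f(y)=\frac{\int w(x)(1+x^2y)^{-1}dx}{\int w(x)\,dx}.$$

Here $f(0)=1$, and $yf(y)$ tends to a positive constant as $y\to\infty$.

Take $y_1<y_2<y_3$. The ratio $q(k)=f(ky_3)/f(ky_1)$ falls strictly from 1 to $y_1/y_3$ as $k$ increases. To see this, substitute $X=x\sqrt k$. Then $q$ is the average of the decreasing function $(1+X^2y_1)/(1+X^2y_3)$ with weight $w(X/\sqrt k)/(1+X^2y_1)$. Raising $k$ multiplies this weight by an increasing function of $X$, because $xw'/w=4-x\coth(x/2)$ decreases.

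Since $y_1/y_3<F(y_3)/F(y_1)<1$, there is a $k_0$ with $q(k_0)=F(y_3)/F(y_1)$. For $m>1$, let $f_\pm(y)$ be the multiple of $f(k_0m^{\pm1}y)$ that equals $F$ at $y_1$. Then $f_+(y_3)<F(y_3)<f_-(y_3)$. Consequently there are unique $\beta,\beta'\in(0,1)$, continuous in $m$, for which

$$G_{\rm par}=\beta f_-+(1-\beta)f_+,\qquad\frac1{G_{\rm ser}}=\frac{\beta'}{f_-}+\frac{1-\beta'}{f_+}\tag{16}$$

both agree with $F$ at $y_1$ and $y_3$.

As $m\to1$, both functions tend to the same elementary curve. As $m\to\infty$, $G_{\rm par}$ becomes linear in $1/y$ and $1/G_{\rm ser}$ becomes linear in $y$. The two concavity properties then give $G_{\rm par}(y_2)<F(y_2)<G_{\rm ser}(y_2)$ for large $m$. By continuity, some member $G$ of these families also passes through $F(y_2)$. The value $G(0)$ fixes the common Casimir length. The weights fix the shares of the two groups or the lengths of the two segments.

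It remains to bound the difference between the nodes. The function $G$ also has the form (15), with a positive measure. For $G_{\rm par}$ this is immediate. For $G_{\rm ser}$ we use the fact that a nonzero function is a Stieltjes function exactly when its reciprocal is a complete Bernstein function, a class closed under addition [14, Theorem 7.3].

We now use the classical Chebyshev–Markov rational function. Let $\Theta_i=\sqrt{y_i}$ and

$$B(\zeta)=\prod_{i=1}^3\frac{\zeta-\Theta_i}{\zeta+\Theta_i}.$$

Since $B(-\zeta)=1/B(\zeta)$, the function $\rho=(B+1/B)/2$ is rational in $s=-\zeta^2$. It has simple poles at $s=-y_i$, is finite at infinity, and satisfies $|\rho|\le1$ for $s\ge0$. With $\delta=2B(T)/[1+B(T)^2]$, partial fractions give

$$\frac{1-\delta\rho(s)}{T^2+s}=\sum_{i=1}^3\frac{c_i}{y_i+s}.$$

Integrating against $\nu$ yields $|F(T^2)-\sum_ic_iF(y_i)|\le|\delta|F(T^2)$. The same inequality holds for $G$, with the same sum. Therefore

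$$\max\Big(\frac FG,\frac GF\Big)\le\Big(\frac{1+|B(T)|}{1-|B(T)|}\Big)^2.\tag{17}$$

Place the $\ln\Theta_i$ at the Chebyshev nodes of the interval, whose length is $L=\ln2.5$. Then $|B|\le\prod_i\frac12|\ln(T/\Theta_i)|\le2(L/8)^3<0.0031$, and the right side of (17) is below 1.013. This completes the proof.

Higher precision does not remove the ambiguity in principle. A clean strand containing a faulted fraction $\epsilon$, of strength $k/\epsilon$, has a resistance proportional to $1-\epsilon+\epsilon/f(ky/\epsilon)$. As $\epsilon\to0$ this tends to $1+y/s$, with $s\propto1/k$. By (15), parallel bundles of such strands approach $F$ uniformly on any finite temperature range. This idealized construction is the thermal counterpart of building a resistor from an infinite network of inductors and capacitors. We do not propose it as a model of the sample. It shows that an assumption about the fault distribution is needed before $C$ can be read from one curve.

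### 3.4 Size dependence of the quasilattice thermal conductivity

The ambiguity disappears if the width $d$ of the bar is varied. Scaling arguments of this kind go back to Herring [15], and restricted geometries have been used to study glasses [16]. What we need here is a one-sided form that tolerates unknown scatterers.

We use the relaxation-time solution for a long bar [17],

$$\kappa(T;d)=T^3\int_0^\infty dx\,w(x)\sum_jn_j\int_0^\infty dt\,S_j(t/d,\omega)\,e^{-t\,r_j(\omega,T)} .\tag{18}$$

The label $j$ runs over branch, direction and relative position in the cross-section, with fixed weights $n_j\ge0$. The factor $S_j$ is the probability that no diffuse wall collision occurred during the preceding time $t$. We assume only that it does not increase with $t$ or with $\omega$. Equation (1) is the special case $S=e^{-vt/l}$ with $l\propto d$.

The bulk rate is

$$r_j=A_j\omega^2+\pi C_j\omega\tanh(x/2)+r_j^{\rm ex}(\omega,T),\tag{19}$$

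with arbitrary $A_j>0$ and $C_j\ge0$. The extra term $r_j^{\rm ex}\ge0$ is unknown, apart from the condition

$$\lambda^2r_j^{\rm ex}(\omega/\lambda,T/\lambda)\le r_j^{\rm ex}(\omega,T)\qquad(\lambda>1).\tag{20}$$

This holds for any positive sum of terms $\omega^iT^k$ with $i+k\ge2$. It covers point defects, ordinary umklapp scattering and every quasiumklapp rate tried in Ref. [8].

Consider two bars of the same material, shape and surface finish, with widths $d$ and $\lambda^2d$. Form the ratio

$$Q=\frac{\lambda\,\kappa(T/\lambda;\lambda^2d)}{\kappa(T;d)} .\tag{21}$$

**Without tunnelling states, $Q\ge1$ at every temperature. In general,**

$$\frac{\kappa(T;d)}{\kappa(T;d)|_{C_j=0}}\le Q^{1/(\lambda-1)},\qquad\max_j\frac{C_j}{A_j}\ge\frac{2k_BT}{\pi\hbar}\,\frac{Q^{-1}-1}{\lambda-1}.\tag{22}$$

For the proof, let $K(\mu)$ be the conductivity of the thin bar at temperature $T$ when every $C_j$ is multiplied by $\mu$. In (18) for the thick bar at $T/\lambda$, substitute $t\to\lambda^2t$ at fixed $x$. The numerator of (21) then takes the form of $\kappa(T;d)$, with $S_j$ evaluated at $\omega/\lambda$ and with the rate

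$$A_j\omega^2+\lambda\pi C_j\omega\tanh(x/2)+\lambda^2r_j^{\rm ex}(\omega/\lambda,T/\lambda).$$

By (20) and the monotonicity of $S_j$,

$$Q\ge K(\lambda)/K(1).\tag{23}$$

Equality holds if $r^{\rm ex}=0$ and $S_j$ is independent of frequency. In that case, widening the bar is exactly equivalent to multiplying the tunnelling strength by $\lambda$, and $Q<1$ whenever tunnelling states are present. If all $C_j$ vanish, (23) gives $Q\ge1$.

By (18), $K(\mu)$ is the Laplace transform of a positive measure, so $\ln K$ is convex. Hence $K(1)/K(0)\le[K(\lambda)/K(1)]^{1/(\lambda-1)}$. With (23), this is the first inequality in (22).

For the second, note that $r\int S\,e^{-rt}dt$ does not decrease with $r$, because $S$ does not increase with $t$. Since $\tanh(x/2)\le x/2$, going from $\mu=1$ to $\mu=\lambda$ multiplies each $r_j$ by at most

$$1+(\lambda-1)\frac{\pi\hbar}{2k_BT}\max_j\frac{C_j}{A_j}.$$

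The conductivity falls by at most this factor, and (23) gives the result.

Mode dependence of the fault strength therefore cannot produce $Q<1$. Nor can segments in series, since $Q\ge1$ for each segment implies $Q\ge1$ for the whole bar.

The bound is close to the true value in the model (2). Equation (6) gives $1-Q=\frac38(\lambda-1)T_c/T+O(T^{-2})$, so (22) recovers three quarters of $C$ at high temperature. The signal is of first order in $1/T$, whereas the single-bar signal (9) is of second order. For the middle row of Table 1, with $\lambda=2$ and $T=4$ K, equations (6) and (7) give $0.90<Q<0.95$. The geometric factors of the two bars can be matched at high temperature, where the walls are irrelevant.

In the same model, $T_0\propto d^{-1/2}$ while $T_c$ is independent of $d$. Two high-temperature elementary fits, each blind to tunnelling states by itself, then determine

$$T_c=\frac4\pi\,\frac{\lambda T_*^{\rm thick}-T_*^{\rm thin}}{\lambda-1}.\tag{24}$$

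For several phonon groups, (24) gives the average $\langle T_{c,j}\rangle$, which vanishes only if every $C_j$ does.

Strictly, $Q<1$ establishes a scatterer that violates (20). Static dislocation strain fields, whose rate is proportional to $\omega$ [12], also do so and must be excluded separately, for example by electron microscopy.

## 4 Conclusion

The two fits to the thermal conductivity of *i*-Al₇₂Pd₁₉.₅Mn₈.₅ can disagree about tunnelling states without any failure of the Debye model. At first order in $1/T$, tunnelling states only shorten the Casimir length, so the upper part of a wide-range fit cannot detect them. At second order they are equivalent to a spread of fault strengths. Between 0.4 K and 1 K, two fault strengths reproduce any tunnelling curve to better than 1.3%. The narrow-range fit therefore verifies tunnelling states only under an untested assumption about the faults.

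These results hold within the relaxation-time description. They do not show that tunnelling states are absent, and they leave the acoustic evidence [4,5] untouched. A thermal verification that is independent of the fitting range is possible with two bars of different width, through the inequalities (22).
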